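\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tq}{\tilde q}
\newcommand{\tr}{\tilde r}
\newcommand{\ts}{\tilde s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Strichartz estimates on conformally compact manifolds]{Sharp Strichartz estimates for Klein-Gordon equations on conformally compact manifolds with applications}
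\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global-in-time Strichartz estimates for Klein-Gordon equations on non-trapping conformally compact manifolds, whose curvature at infinity need not be constant. The estimates hold at the critical regularity for all finite spatial exponents, including the double endpoint. Without eigenvalues and threshold resonances, every time exponent $q\ge2$ is allowed. With a threshold resonance, the allowed exponents are given by an explicit integral of the curvature at infinity. These conditions are also necessary. The theorem of Dai and Wang for asymptotically hyperbolic manifolds is a special case, and its loss of derivatives is removed. As an application, we obtain small-data scattering up to and including the conformal power.
\end{abstract}

\maketitle

\section{Introduction}
This paper describes which global Strichartz estimates hold for the Klein-Gordon equation on a non-trapping conformally compact manifold. We allow the limiting curvature to vary along the boundary, and we allow a resonance at the bottom of the spectrum.

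\subsection{Background on Strichartz estimates}
On hyperbolic space, Anker and Pierfelice \cite{AP} proved Strichartz estimates for Klein-Gordon equations in a much larger range than the Euclidean one. On non-trapping asymptotically hyperbolic manifolds, Sire, Sogge, Wang and Zhang \cite{SSWZ} treated the shifted wave equation, and Dai and Wang \cite{DW} treated positive mass. Our starting point is \cite[Theorem 1.1]{DW}. It loses an arbitrarily small number of derivatives, it excludes a threshold resonance, and it requires the curvature to have the same limit in every direction. For the Schr\"odinger equation, lossless estimates are due to Chen \cite{Ch} in the non-trapping case, and to Burq-Guillarmou-Hassell \cite{BGH}, Huang-Sogge-Tao-Zhang \cite{HSTZ} and W.~Wang \cite{Wa} with hyperbolic trapping. Their results on conformally compact manifolds also require constant curvature at infinity.

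For variable curvature at infinity, the spectrum was described by Mazzeo \cite{Ma1,Ma2} and the resolvent by Borthwick \cite{Bo}. High-energy bounds are due to Cardoso-Vodev \cite{CV} and S\'a Barreto-Wang \cite{SW}. Each boundary point now carries its own threshold, and these thresholds fill an interval of the continuous spectrum. The description of the spectral measure by Chen and Hassell \cite{CH}, on which \cite{SSWZ,DW} rest, no longer applies. We know of no earlier global Strichartz estimate in this setting.

\subsection{Geometric and linear setting}
Let $M$ be a compact connected manifold of dimension $n\ge2$, with boundary $Y\neq\emptyset$ and boundary defining function $x$. A metric $g$ on the interior $M^\circ$ is \emph{conformally compact} if $x^2g$ extends to a smooth metric on $M$. It is \emph{non-trapping} if every geodesic leaves every compact set in both time directions. Put
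\[
\alpha=|dx|_{x^2g}\big|_Y,\qquad \alpha_0=\min_Y\alpha,\qquad E_0=\frac{(n-1)^2\alpha_0^2}{4}.
\]
The sectional curvatures tend to $-\alpha(y)^2$ at $y\in Y$, and the essential spectrum of $-\Delta_g$ is $[E_0,\infty)$; see \cite{Ma1}. The asymptotically hyperbolic case is $\alpha\equiv1$. For fixed $\kappa>0$ set $H_0=-\Delta_g-E_0$ and $H_\kappa=H_0+\kappa^2$, and consider
\begin{equation}\label{KG}
(\partial_t^2+H_\kappa)\phi=F,\qquad (\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1).
\end{equation}
We write $H^\mu$ for the usual Sobolev spaces. When $H_0\ge0$ we put $\|f\|_{H^\mu_r}=\|H_\kappa^{\mu/2}f\|_{L^r}$, as in \cite{DW}. Define
\[
s_w=n\Big(\frac12-\frac1r\Big)-\frac1q,\qquad s_e=\frac{n+1}2\Big(\frac12-\frac1r\Big),\qquad s(q,r)=\max\{s_w,s_e\}.
\]
A triple $(q,r,\mu)\in[2,\infty]\times(2,\infty]\times\R$ is \emph{admissible} if $\mu\ge s(q,r)$, with strict inequality when $r=\infty$. The triples of \cite{DW} are those with $\mu>s(q,r)$.

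A \emph{threshold state} is a solution $\psi\ne0$ of $H_0\psi=0$ whose $L^2$ norms on the shells $\{j\le-\log x\le j+1\}$ are bounded. This notion covers both resonances and eigenfunctions at the threshold. With any smooth positive measure on $Y$, set
\[
N(R)=\int_Y\min\big\{R,(\alpha(y)-\alpha_0)^{-1/2}\big\}\,dy,
\]
and
\[
\cQ=\begin{cases}[2,\infty]&\text{if there is no threshold state},\\
\{q\in[2,\infty]:\ \inf_{R\ge1}R^{-4/q}N(R)>0\}&\text{if there is one}.\end{cases}
\]
Since $1\lesssim N(R)\lesssim R$, in the second case $\{\infty\}\subset\cQ\subset[4,\infty]$.

\begin{theorem}[Strichartz estimates]\label{main}
Let $(M^\circ,g)$ be a non-trapping conformally compact manifold with $H_0\ge0$. Let $(q,r,\mu)$ and $(\tq,\tr,\tilde\mu)$ be admissible, with $q,\tq\in\cQ$. Then the solution of \eqref{KG} satisfies, uniformly in the interval $I=[0,t_0)$, $0<t_0\le\infty$,
\[
\|\phi\|_{L^\infty(I;H^\mu)}+\|\partial_t\phi\|_{L^\infty(I;H^{\mu-1})}+\|\phi\|_{L^q(I;L^r)}
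\lesssim\|\phi_0\|_{H^\mu}+\|\phi_1\|_{H^{\mu-1}}+\|F\|_{L^{\tq'}(I;H^{\mu+\tilde\mu-1}_{\tr'})}.
\]
\end{theorem}

\begin{theorem}[Necessity]\label{converse}
Let $(M^\circ,g)$ be a non-trapping conformally compact manifold, and let $2\le q<\infty$ and $2<r\le\infty$. Suppose that $\|\phi\|_{L^q(\R_+;L^r)}\lesssim\|\phi_0\|_{H^\mu}+\|\phi_1\|_{H^{\mu-1}}$ for all solutions of \eqref{KG} with $F=0$. Then $H_0\ge0$, $q\in\cQ$ and $\mu\ge s(q,r)$.
\end{theorem}

\begin{remark}
For finite $q$ and $r$ the two theorems give a necessary and sufficient condition. Under the hypotheses of \cite{DW} there is no threshold state (Section \ref{examples}), so Theorem \ref{main} contains \cite[Theorem 1.1]{DW} and adds the critical regularity. We do not treat the case $r=\infty$, $\mu=s(q,\infty)$.
\end{remark}

\begin{remark}\label{flat}
Suppose that $H_0\ge0$ and that there is a threshold state. If $\{\alpha=\alpha_0\}$ has positive measure, then $\cQ=[4,\infty]$. If instead $\alpha-\alpha_0\approx d(y,y_0)^{2k}$ on $Y$, then
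\[
\cQ=\Big[\frac{4k}{k-n+1},\infty\Big]\quad\text{for }k>n-1,\qquad \cQ=\{\infty\}\quad\text{for }k\le n-1.
\]
Thus the range of exponents detects how flat the curvature at infinity is near its maximum. All of these cases occur; see Section \ref{examples}.
\end{remark}

\subsection{Applications}
The critical regularity allows us to reach the conformal power, which is excluded in \cite[Theorem 1.2]{DW}.

\begin{theorem}\label{nonlinear}
Let $(M^\circ,g)$ be as in Theorem \ref{main}, and let $1<p\le1+\frac4{n-1}$ with $p+1\in\cQ$. Assume that $|F_p(u)|+|u||F_p'(u)|\lesssim|u|^p$. For small data in $H^{1/2}\times H^{-1/2}$, the equation $(\partial_t^2+H_\kappa)\phi=F_p(\phi)$ has a unique global solution in $L^{p+1}_{t,z}$, and this solution scatters in $H^{1/2}\times H^{-1/2}$.
\end{theorem}

The proof of Theorem \ref{main} uses no parametrix for the resolvent. Its main ingredient is a local energy estimate that is uniform across all thresholds and controls $L^p$ norms with $p$ close to $2$. The weights in it are modelled on those of Froese-Hislop \cite{FH} and Bouclet \cite{Bou}. At low frequency we combine it with a radiation estimate, also uniform across the thresholds; compare Ito-Skibsted \cite{IS} for energies above them. At frequency $\lambda\gg1$ we combine it with dispersion for times $\log\lambda$. This last scheme comes from \cite{BGH} and was developed in \cite{HSTZ}. We apply it near infinity, with an $L^p$ norm in place of a spatial cutoff.

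Section \ref{prep} contains the preliminaries. Sections \ref{low} and \ref{high} treat low and high frequencies, and Section \ref{sum} proves Theorems \ref{main} and \ref{converse}. Section \ref{appl} contains the application and the examples. The local energy estimate and a uniqueness statement are proved in the Appendix.

\section{Preparation}\label{prep}
Until Section \ref{necessity} we assume $H_0\ge0$. After scaling $g$, $t$ and $\kappa$, we may take $E_0=16$. We write
\[
P=\sqrt{-\Delta_g}\ge4,\qquad \Omega=\sqrt{H_\kappa},\qquad \cR(\zeta)=(H_0-\zeta)^{-1},\qquad\zeta=E+i\epsilon .
\]
The parameter $\lambda\ge4$ is dyadic, $T=\log\lambda$, and $I_\lambda=\{E:\lambda^2/4\le E+E_0\le4\lambda^2\}$. Fix $0\le\beta\in C_c^\infty((\frac12,2))$ with $\sum_\lambda\beta(P/\lambda)=1$. Unless stated otherwise, $m\in C_c^\infty((\frac12,2))$, and constants depend on its support and on finitely many of its derivatives. Fix also $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

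\subsection{The equation near the boundary}
Near $Y$, take for $x$ the distance to $Y$ in a fixed compactified metric. Extend it so that $\rho=-\log x\ge1$ everywhere. On a collar $\{\rho>\rho_0\}$,
\[
g=a^{-2}\big(d\rho^2+e^{2\rho}h(x)\big),\qquad a|_{x=0}=\alpha,
\]
with $a$ and $h$ smooth in $(x,y)$. Let $\nu$ and $\Delta_Y\ge0$ be the volume and the Laplacian of $h(0)$. Put $b=a^{-2}$ and $J^2=a^{2-n}e^{(n-1)\rho}\,d\mathrm{vol}_{h(x)}/d\nu$, so that $dV_g=bJ^2d\rho\,d\nu$.

We always write $v=Ju$ and $f=bJF$ on the collar. There, primes denote $\partial_\rho$, the symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(Y,\nu)$, and unmarked integrals are in $\rho$. The equation $(H_0-\zeta)u=F$ becomes
\begin{equation}\label{ode}
-v''+\cL v+(V-\zeta b)v=f,\qquad \ell(v):=\la\cL v,v\ra=e^{-2\rho}\int_Y\big(|d_yv|^2_{h(x)}+|v|^2\big)d\nu .
\end{equation}
The function $V$ is real and smooth in $(x,y)$. The boundary values of $V$ and $b$ are
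\[
V_0=\frac{(n-1)^2}4\Big(1-\frac{\alpha_0^2}{\alpha^2}\Big)\approx\alpha-\alpha_0,\qquad b_0=\alpha^{-2}.
\]
In particular $V-V_0$, $b-b_0$, $V'$ and $b'$ are $O(e^{-\rho})$. We take $\rho_0$ so large that $-\la\cL'v,v\ra\ge\ell(v)$, and we set $\fe(v)=\|v'\|^2+\ell(v)+\lambda^2\|v\|^2$.

Let $\fq(u)=\|\nabla u\|_{L^2}^2-E_0\|u\|^2_{L^2}$ and $\chi_R=\chi(\rho/R)$. Integration by parts gives
\begin{equation}\label{ims}
\fq(\chi_Ru)=\Re(H_0u,\chi_R^2u)_{L^2}+\|u\nabla\chi_R\|_{L^2}^2 .
\end{equation}

\subsection{Spectral multipliers}
The following standard facts hold on any manifold of bounded geometry, in particular on $M^\circ$; see \cite{CGT}. Elliptic estimates on balls of radius $1/\lambda$ give
\begin{equation}\label{bern}
\|(1+P^2/\lambda^2)^{-n}\|_{L^2\to L^p}\lesssim\lambda^{n(1/2-1/p)},\qquad 2\le p\le\infty .
\end{equation}
Fix a real even Schwartz function $\varphi$ that is positive on $[\frac14,4]$, vanishes to order $10n$ at $0$, and has $\hat\varphi$ supported in $[-1,1]$. By finite speed of propagation, the kernel of $\varphi_\lambda=\varphi(P/\lambda)$ is $O(\lambda^n)$ and is supported where $d(z,z')\le1/\lambda$. Hence
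\begin{equation}\label{bern2}
\|\varphi_\lambda\|_{L^{p_1}\to L^{p_2}}\lesssim\lambda^{n(1/p_1-1/p_2)},\qquad p_1\le p_2 .
\end{equation}
Writing $m(P/\lambda)$ as a superposition of the operators $\cos tP$ and cutting off at $|t|\le1$, we get
\begin{equation}\label{loc}
m(P/\lambda)=m^{\rm loc}+m^{\rm tail},\qquad\|m^{\rm tail}\|_{L^p\to L^2}=O(\lambda^{-\infty})\quad(1\le p\le2).
\end{equation}
The kernel of $m^{\rm loc}$ is supported where $d\le1$, and $m^{\rm loc}$ is uniformly bounded on every $L^p$. Indeed, the part with $|t|\approx2^j/\lambda\le1$ has $L^1\to L^2$ norm $O(2^{-jk}\lambda^{n/2})$ for all $k$, and it propagates by at most $C2^j/\lambda$. By their support properties, $\varphi_\lambda$ and $m^{\rm loc}$ are also uniformly bounded on $x^{\pm1/2}L^2$.

\subsection{The local energy estimate}
On the collar define the operators
\[
\Lambda=(\lambda^4+\Delta_Y)^{1/2},\qquad\sigma=\frac{\rho-\log\Lambda}T,\qquad W=\la\sigma\ra^{-3}.
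\]
Let $X$ be the Hilbert space with norm
\[
\|u\|_X^2=\|\rho^{-2}u\|_{L^2}^2+T^{-1}\int\|Wv\|^2 ,
\]
and let $X^*$ be its dual for the $L^2$ pairing. Uniformly in $\lambda$, we have $X^*\subset L^2\subset X$. The next result is proved in Section \ref{app1}.

\begin{proposition}\label{LE}
There is a set $K=\{\rho\le R_0\}$ such that, for all $\lambda$, all $E\in I_\lambda$, $0<|\epsilon|\le1$ and $u\in H^2$,
\[
\lambda\|u\|_X+\|\rho^{-2}\nabla u\|_{L^2}\lesssim\|(H_0-\zeta)u\|_{X^*}+\|u\|_{L^2(K)} .
\]
In particular, $\|\cR(\zeta)\|_{X^*\to X}\lesssim\lambda^{-1}$ when $\lambda$ is large.
\end{proposition}

The second term in the norm of $X$ controls Lebesgue norms.

\begin{lemma}\label{embed}
Let $2<p\le\infty$ and $\vartheta=1-2/p$. If $\vartheta T\ge c>0$, then $\|\varphi_\lambda u\|_{L^p}\lesssim_c\lambda^{C\vartheta}T^{1/2}\|u\|_X$.
\end{lemma}

\begin{proof}
Let $S=|\rho-\log\Lambda|=T|\sigma|$. Since $e^{-\vartheta S/4}\lesssim_cW$, it suffices to prove
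\[
\|\varphi_\lambda u\|_{L^p}\lesssim\lambda^{C\vartheta}\Big(\|u\|^2_{L^2(\rho<\rho_0)}+\int\|e^{-\vartheta S/4}v\|^2\Big)^{1/2}.
\]
This is clear for $\vartheta=0$. By Stein interpolation with the family $e^{zS/4}$, we only need the case $\vartheta=1$.

Write $\varphi_\lambda u(z_0)=\int_{M^\circ}ku\,dV_g$, where $k$ is supported in a unit ball and $\|k\|_{H^1}\lesssim\lambda^C$. With $k_1=bJk$, we must show $\int\|e^{S/4}k_1\|^2\lesssim\lambda^C$. We have
\[
e^{S/4}\le1+e^{-\rho}\Lambda+e^{\rho/4}\Lambda^{-1/4}.
\]
The first two terms are controlled by $\lambda^2\|k\|_{H^1}$. For the third, note that $k_1(\rho,\cdot)$ is supported in a set of measure $O(e^{-(n-1)\rho})$. The Sobolev and H\"older inequalities on $Y$ therefore give $\|\Lambda^{-1/4}k_1\|\lesssim e^{-\rho/4}\|k_1\|$.
\end{proof}

Finally, set
\[
\cG_mF(t)=\int_{-\infty}^t\frac{\sin((t-\tau)\Omega)}{\Omega}\,m(P/\lambda)F(\tau)\,d\tau .
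\]
Mixed norms such as $L^qL^r$ are taken over $t\in\R$ unless an interval is indicated.

\begin{lemma}\label{transfer}
If $\|\cR(\zeta)\|_{X^*\to X}\lesssim\lambda^{-1}$ for $E\in I_\lambda$ and $0<|\epsilon|\le1$, then $\|\cG_mF\|_{L^2X}\lesssim\lambda^{-1}\|F\|_{L^2X^*}$.
\end{lemma}

\begin{proof}
Write $m(P/\lambda)=m_\lambda(H_0)$. After conjugation by $e^{-\eta t}$ with $\eta>0$, the operator $\cG_m$ is the Fourier multiplier in time with symbol
\[
m_\lambda(E)\cR(\zeta)+\big(m_\lambda(H_0)-m_\lambda(E)\big)\cR(\zeta),\qquad\zeta=(\tau+i\eta)^2-\kappa^2 .
\]
The first term vanishes unless $E\in I_\lambda$, and then $0<|\epsilon|\le1$ for small $\eta$ and $\tau\ne0$. The second has norm $O(\lambda^{-2})$ on $L^2$. Apply Plancherel's theorem and let $\eta\to0$.
\end{proof}

\section{Strichartz estimates for the low-frequency propagator}\label{low}
In this section $\lambda$ is fixed, and constants may depend on it.

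\begin{proposition}\label{lowprop}
Let $r,\tr\in(2,\infty]$. For $q\in\cQ$ we have $\|e^{it\Omega}m(P/\lambda)u_0\|_{L^qL^r}\lesssim\|u_0\|_{L^2}$. If there is no threshold state, then also $\|\cG_mF\|_{L^2L^r}\lesssim\|F\|_{L^2L^{\tr'}}$.
\end{proposition}

\subsection{Proof of Proposition \ref{lowprop}}
We use the following resolvent bounds.

\begin{lemma}\label{lowres}
Let $E\in I_\lambda$ and $0<|\epsilon|\le1$.
\begin{enumerate}
\item[(i)] If there is no threshold state, then $\|\cR(\zeta)\|_{X^*\to X}\lesssim1$.
\item[(ii)] If $q\in\cQ$ is finite, then $0$ is not an eigenvalue of $H_0$, and $\|\cR(\zeta)\|_{X^*\to X}\lesssim E^{2/q-1}$ for $|\epsilon|\le E$.
\end{enumerate}
\end{lemma}

Write $m=\varphi^2m_1$, so that $\cG_m=\varphi_\lambda\cG_{m_1}\varphi_\lambda$. The second assertion of the proposition then follows from (i), Lemma \ref{transfer}, and Lemma \ref{embed} together with its dual.

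For $q=\infty$ the first assertion follows from \eqref{bern}. Let $q<\infty$. By (ii) and Stone's formula, the spectral measure of $F\in X^*$ has density $O(E^{2/q-1})\|F\|_{X^*}^2$ on $I_\lambda$. On this part of the spectrum $\Omega-\kappa\approx H_0$. Hence $A=(\Omega-\kappa)^{1/2-1/q}m(P/\lambda):L^2\to X$ satisfies $\|1_{\mathcal J}(\Omega)A^*\|^2\lesssim|\mathcal J|$ for all intervals $\mathcal J$. By Kato's criterion \cite[Theorem XIII.25]{RS}, this is equivalent to $\|Ae^{it\Omega}u_0\|_{L^2X}\lesssim\|u_0\|_{L^2}$.

In other words, $e^{it(\Omega-\kappa)}m(P/\lambda)u_0$ is bounded in $\dot H^{1/2-1/q}(\R;X)$. This space embeds in $L^qX$. Replacing $m$ by $m/\varphi$ and applying Lemma \ref{embed} finishes the proof.

\subsection{Proof of Lemma \ref{lowres}}
For $\epsilon\ge0$, let $\gamma_\zeta=(V_0-\zeta b_0)^{1/2}$ be the root with $\Re\gamma_\zeta\ge0\ge\Im\gamma_\zeta$. We need three facts. The first two are proved below, and the third in Section \ref{app2}.

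\begin{claim}\label{rad}
Let $(H_0-\zeta)u=0$ outside $K$. Assume either that $u\in H^2$, $E\in I_\lambda$ and $0<\epsilon\le1$, or that $\zeta=0$ and $u$ is a threshold state. Then
\[
\int_{R_0+1}^\infty e^{\rho/4}\|v'+\gamma_\zeta v\|^2+\sup_{\rho\ge R_0+1}\|v\|^2\lesssim\cN^2:=\int_{R_0}^\infty\rho^{-4}\fe(v).
\]
\end{claim}

\begin{claim}\label{ground}
If there is a threshold state, then there is a positive one, $\psi$, and $\Psi=J\psi$ satisfies $\Psi\approx e^{-\rho\gamma_0}$ on the collar. Every threshold state is a multiple of $\psi$, and $\|\psi\|^2_{L^2(\rho<R)}\approx N(R)$ for large $R$.
\end{claim}

\begin{claim}\label{rellich}
Let $E$ be real and $(H_0-E)u=0$ on $M^\circ$. Suppose that $u$ is square integrable near a point $y_0\in Y$ with $V_0(y_0)<Eb_0(y_0)$. Then $u=0$.
\end{claim}

By Claim \ref{ground}, an eigenvalue at $0$ would make $N$ bounded, and hence $\cQ=\{\infty\}$. This proves the first part of (ii).

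Put $D(\zeta)=1+\|1_K\cR(\zeta)1_K\|_{L^2\to L^2}=D(\bar\zeta)$. Proposition \ref{LE} gives $\|\cR(\zeta)1_K\|_{L^2\to X}\lesssim D(\zeta)$. By duality, $\|1_K\cR(\zeta)\|_{X^*\to L^2}\lesssim D(\zeta)$. A second use of Proposition \ref{LE} gives $\|\cR(\zeta)\|_{X^*\to X}\lesssim D(\zeta)$. It remains to bound $D(\zeta)$ for $\epsilon>0$.

\smallskip\noindent\textbf{Step 1: $D$ can blow up only at a threshold state.}
Suppose that $D(\zeta_j)\to\infty$. Along a subsequence, $\zeta_j\to E\in[0,\infty)$. There are $F_j\to0$ in $L^2$, supported in $K$, such that $u_j=\cR(\zeta_j)F_j$ has $\|u_j\|_{L^2(K)}=1$. By Proposition \ref{LE} and elliptic regularity, a subsequence converges in $H^1_{\rm loc}$ to a solution $u\ne0$ of $(H_0-E)u=0$. The bounds of Claim \ref{rad} pass to the limit. If $E=0$, then $u$ is therefore a threshold state.

Suppose that $E>0$. Green's formula gives $\Im\la v',v\ra=0$. Hence $\la|\Im\gamma_E|v,v\ra\le\|v'+\gamma_Ev\|\|v\|$, which is integrable in $\rho$. So $u$ is square integrable near each point of the nonempty open set $\{V_0<Eb_0\}$. This contradicts Claim \ref{rellich}.

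This proves (i). It also proves (ii), except when there is a threshold state and $E$ is small.

\smallskip\noindent\textbf{Step 2: the singularity at a threshold state.}
Let $0<\epsilon\le E$, let $k=|\zeta|^{1/2}$ be small, and put $L=40\log(1/k)$. Take $F$ supported in $K$ with $\|F\|_{L^2}=1$, and set $u=\cR(\zeta)F$ and $A=1+\|u\|_{L^2(K)}$. We must show that $A\lesssim k^{4/q-2}$.

By Proposition \ref{LE} and Claim \ref{rad}, $\|u\|^2_{L^2(\rho<R)}\lesssim RA^2$ for all $R\ge1$. Moreover, there is $R_1\in[L,L+1]$ at which
\[
\|v'+\gamma_\zeta v\|\lesssim k^5A,\qquad\|\Psi'+\gamma_0\Psi\|\lesssim k^5 .
\]
Let $\delta=\gamma_\zeta-\gamma_0$. Green's formula for $u$ and $\psi$ on $\{\rho<R_1\}$ gives
\begin{equation}\label{wronsk}
|\la\delta v,\Psi\ra(R_1)|\lesssim1+k^2LA .
\end{equation}

We have $\delta=-\zeta b_0/(\gamma_\zeta+\gamma_0)$, and the denominator lies in the fourth quadrant. Hence $|\delta|\approx k^2/(\gamma_0+k)\le k$, and the values of $\delta$ lie in a sector of opening $\pi/2$. Therefore, by Claim \ref{ground},
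\begin{equation}\label{M}
\cM:=|\la\delta\Psi,\Psi\ra(R_1)|\approx\int_Y|\delta|\Psi(R_1)^2d\nu\approx k^2\int_Y\frac{e^{-2R_1\gamma_0}}{\gamma_0+k}\,d\nu\gtrsim k^2\big(N(1/k)-CL\big)\gtrsim k^{2-4/q}.
\end{equation}
Here we discarded the set $\{\gamma_0>1/R_1\}$, which contributes $O(L)$ to $N(1/k)$, and then used $q\in\cQ$. The same formula shows that $\cM\lesssim k$ and $\|\delta\Psi(R_1)\|^2\lesssim k\cM$.

Next we compare $u$ with a multiple of $\psi$. Let $w=u/\psi$. For compactly supported $w_1$ we have $\fq(\psi w_1)=\|\psi\nabla w_1\|^2_{L^2}$. Together with \eqref{ims}, this gives
\[
\|\psi\nabla w\|^2_{L^2(\rho<1/k)}\le\fq(\chi_{1/k}u)\lesssim A+kA^2 .
\]
By Poincar\'e's inequality, there is a constant $c_u$ with $\|w-c_u\|^2_{H^1(K)}\lesssim A+kA^2$. For small $k$ it follows that $A\lesssim1+|c_u|$. Now take the trace on $\partial K$ and integrate $w'$ from $R_0$ to $R_1$. Since $\Psi(R_1,y)\lesssim\Psi(\rho,y)$ for $\rho\le R_1$, we obtain
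\[
\|(v-c_u\Psi)(R_1)\|^2\lesssim L(A+kA^2).
\]
Inserting this in \eqref{wronsk} gives
\[
\cM A\lesssim1+k^2LA+(kL)^{1/2}(\cM A)^{1/2}+(k^2L\cM)^{1/2}A .
\]
By \eqref{M}, $k^2L=o(\cM)$ as $k\to0$. Hence $\cM A\lesssim1$, which is the required bound.

\subsection{Proof of Claim \ref{rad}}
We regularize the root. Let $\gamma=(V_0-\zeta b_0-ie^{-\rho})^{1/2}$, taken in the fourth quadrant. Then $|\gamma|\ge e^{-\rho/2}$, so $|\gamma-\gamma_\zeta|$, $|\gamma'|$ and $e^{-\rho}|d_y\gamma|$ are all $O(e^{-\rho/2})$. By \eqref{ode}, the function $\xi=v'+\gamma v$ satisfies $\xi'=\cL v+\gamma\xi+O(e^{-\rho/2})v$ for $\rho>R_0$. For $\cF=\|\xi\|^2-\ell(v)$ we get
\[
\cF'=2\Re\la\gamma\xi,\xi\ra+2\Re\la\cL v,\gamma v\ra-\la\cL'v,v\ra+O\big(e^{-\rho/2}\fe(v)\big)\ge\ell(v)-Ce^{-\rho/2}\fe(v).
\]

Both $\cF$ and $\ell(v)$ are integrable. This is clear if $u\in H^2$. For a threshold state, pairing \eqref{ode} with $\chi_R^2v$ and letting $R\to\infty$ shows that $\|v'\|^2+\ell(v)+\la V_0v,v\ra$ is integrable, which suffices.

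Put $\mathcal I(\rho)=\int_\rho^\infty\ell(v)$. Integrating the inequality for $\cF'$ from $\rho$ to $\infty$ gives
\[
\|\xi\|^2+\mathcal I+\mathcal I'\lesssim e^{-\rho/3}\cN^2 .
\]
Integration over $[R_0,R_0+1]$ shows that $\mathcal I(R_0+1)\lesssim\cN^2$. Multiplying by $e^{\rho/4}$ and integrating from $R_0+1$ then bounds $\int e^{\rho/4}\|\xi\|^2$, and hence the first term in the claim. The second term follows, because $\Re\gamma_\zeta\ge0$ implies $\|v\|'\le\|v'+\gamma_\zeta v\|$.

\subsection{Proof of Claim \ref{ground}}
Positivity is the usual ground state argument; compare \cite{PT}. Let $\psi$ be a real threshold state and $\psi^+=\max\{\psi,0\}$. Testing the equation with $\chi_R^2\psi^+$ gives $\fq(\chi_R\psi^+)=\|\psi^+\nabla\chi_R\|_{L^2}^2\lesssim1/R$. Since $\fq\ge0$, the Cauchy-Schwarz inequality shows that $H_0\psi^+=0$. By the strong maximum principle, $\psi$ has a strict sign. Any two real threshold states are then proportional.

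Let $\gamma=(V_0+e^{-\rho})^{1/2}$. The functions $\gamma-\gamma_0$, $\gamma'$, $\gamma''$, $e^{-\rho}\partial_y\gamma$ and $e^{-2\rho}\partial_y^2\gamma$ are $O(e^{-\rho/2})$. Thus $\Psi_\pm=(1\mp e^{-\rho/4})e^{-\rho\gamma}$ are comparable to $e^{-\rho\gamma_0}$, and
\[
(-\partial_\rho^2+\cL+V)\Psi_\pm=e^{-\rho\gamma}\Big[\pm\Big(\frac1{16}+\frac{\gamma_0}2\Big)e^{-\rho/4}+O(\rho^2e^{-\rho/2})\Big].
\]
So $\Psi_+$ is a supersolution and $\Psi_-$ is a subsolution on $\{\rho\ge R_2\}$, if $R_2$ is large.

Let $w$ be $\Psi-C\Psi_+$ or $C^{-1}\Psi_--\Psi$, with $C$ so large that $w\le0$ at $\rho=R_2$. Then $w$ is a subsolution with $\|w\|$ bounded. Testing with $\chi_R^2w^+$ and using Hardy's inequality, we get
\[
\int_{R_2}^\infty\Big(\frac1{4\rho^2}-C_1e^{-\rho}\Big)\|\chi_Rw^+\|^2\lesssim\frac1R,
\]
where $C_1$ is independent of $R_2$. Hence $w^+=0$ if $R_2$ is large, and $\Psi\approx e^{-\rho\gamma_0}$. Finally, $\int_{\rho_0}^Re^{-2\rho\gamma_0}\approx\min\{R,1/\gamma_0\}$, which gives the last assertion.

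\section{Strichartz estimates for the high-frequency propagator}\label{high}
In this section $q,\tq\in[2,\infty)$ and $r,\tr\in(2,\infty)$. We write $s=s(q,r)$ and $\ts=s(\tq,\tr)$, and $\lambda$ is large depending on these exponents.

\begin{proposition}\label{highprop}
We have $\|\cG_mF\|_{L^qL^r}\lesssim\lambda^{s+\ts-1}\|F\|_{L^{\tq'}L^{\tr'}}$ and $\|e^{it\Omega}m(P/\lambda)u_0\|_{L^qL^r}\lesssim\lambda^s\|u_0\|_{L^2}$.
\end{proposition}

\subsection{Proof of Proposition \ref{highprop}}
Set
\[
p=2+\frac1T,\qquad\|u\|_Z=\|x^{1/2}u\|_{L^2}+T^{-1/2}\|u\|_{L^p}.
\]
Since $\lambda^{p-2}=e$, Lemma \ref{embed} gives $\|\varphi_\lambda u\|_Z\lesssim\|u\|_X$. Proposition \ref{LE} and Lemma \ref{transfer} therefore imply
\begin{equation}\label{ZZ}
\|\cG_mF\|_{L^2Z}\lesssim\lambda^{-1}\|F\|_{L^2Z^*}.
\end{equation}
We combine this with the following a priori estimate.

\begin{lemma}\label{apriori}
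If $(\partial_t^2+H_\kappa)u=F_1+F_2+F_3$ on $\R\times M^\circ$, then
\begin{multline*}
\lambda^{1-s}\|\varphi_\lambda u\|_{L^qL^r}\lesssim\lambda\|u\|_{L^2Z}+\|x^{1/2}\nabla u\|_{L^2L^2}\\
+\lambda^{\ts}\|F_1\|_{L^{\tq'}L^{\tr'}}+\|x^{-1/2}F_2\|_{L^2L^2}+T^{1/\tq}\|F_3\|_{L^{\tq'}L^2}.
\end{multline*}
\end{lemma}

Write $m=\varphi m_1$ and apply the lemma to $u=\cG_{m_1}F$, whose forcing term is $m_1(P/\lambda)F$. The gradient term needs no separate treatment. Indeed,
\[
\|x^{1/2}\nabla u\|_{L^2}\lesssim\lambda\|x^{1/2}u\|_{L^2}+\lambda^{-1}\|x^{1/2}P^2u\|_{L^2},
\]
and $\lambda^{-2}P^2u$ has the same form as $u$.

First let $F\in L^2Z^*$. Then $F=F'+F''$ with $\|x^{-1/2}F'\|_{L^2L^2}+T^{1/2}\|F''\|_{L^2L^{p'}}\lesssim\|F\|_{L^2Z^*}$. Using \eqref{loc}, take $\tq=2$ and
\[
F_1=0,\qquad F_2=m_1^{\rm loc}F',\qquad F_3=m_1^{\rm tail}F'+m_1(P/\lambda)F''.
\]
By \eqref{bern}, $m_1(P/\lambda)$ is uniformly bounded from $L^{p'}$ to $L^2$. With \eqref{ZZ} we obtain $\|\cG_mF\|_{L^qL^r}\lesssim\lambda^{s-1}\|F\|_{L^2Z^*}$. This holds for every pair $(q,r)$ and every $m$. By duality and time reflection,
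\[
\|\cG_mF\|_{L^2Z}\lesssim\lambda^{\ts-1}\|F\|_{L^{\tq'}L^{\tr'}}.
\]
Now apply the lemma again, with $F_1=m_1^{\rm loc}F$, $F_2=0$ and $F_3=m_1^{\rm tail}F$. This proves the first estimate.

The advanced propagator satisfies the same estimate. Hence so does the difference of the two, which is convolution in time with $\Omega^{-1}\sin(t\Omega)m(P/\lambda)$. Its time frequencies have size $\approx\lambda$. We can thus select the positive ones by convolving with a function of bounded $L^1(\R)$ norm. Replacing $m(P/\lambda)$ by $\lambda^{-1}\Omega|m(P/\lambda)|^2$ and taking $(\tq,\tr)=(q,r)$ gives the $TT^*$ form of the second estimate.

\subsection{Proof of Lemma \ref{apriori}}
We compare $M^\circ$ locally with a manifold $\tilde M$ of one of two types:
\begin{enumerate}
\item[(I)] $\tilde M=M^\circ$;
\item[(II)] $\tilde M$ is complete and simply connected, has bounded geometry, and has sectional curvature at most $-k^2<0$.
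\end{enumerate}
Let $\tilde P=\sqrt{-\Delta_{\tilde M}}$, and let $d_o$ be the distance to a fixed point of $\tilde M$. Put $\tilde T=c$ in case (I) and $\tilde T=c\log\lambda$ in case (II), where $c>0$ is small and depends only on $\tilde M$.

\begin{claim}\label{model}
Let $U(t)=e^{\pm it\tilde P}m(\tilde P/\lambda)$, where $m(\xi)$ is $\varphi(\xi)$ or $\varphi(\xi)/\xi$. For every interval $I$ of length at most $2\tilde T$,
\begin{align}
\|U(t)u_0\|_{L^q(I)L^r}&\lesssim\lambda^s\|u_0\|_{L^2},\label{m1}\\
\Big\|\int_{I\cap\{\tau<t\}}U(t-\tau)F(\tau)\,d\tau\Big\|_{L^q(I)L^r}&\lesssim\lambda^{s+\ts}\|F\|_{L^{\tq'}(I)L^{\tr'}}.\label{m2}
\end{align}
In case (II) we also have, for every $\delta>0$,
\begin{equation}\label{m3}
\Big\|\int_{I\cap\{\tau<t\}}U(t-\tau)F(\tau)\,d\tau\Big\|_{L^q(I)L^r}\lesssim\lambda^s\|e^{\delta d_o}F\|_{L^2(I)L^2}.
\end{equation}
\end{claim}

Near a point of $Y$, choose coordinates $z=(x,y)$ centred at that point, and write $g=\bar g(z)/x^2$. On the half-space $\{x>0\}$ consider
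\[
\tilde g=x^{-2}\big[\bar g(0)+\chi(|z|/\delta_0)(\bar g(z)-\bar g(0))\big].
\]
The metric $x^{-2}\bar g(0)$ has constant negative curvature. The perturbation in the bracket is $O(\delta_0)$, and so is each of its derivatives along $x\partial_x$ and $x\partial_y$. For small $\delta_0$ we thus obtain a manifold of type (II). It agrees with $M^\circ$ on $\{|z|<\delta_0\}$, and there $d_o\lesssim1+|\log x|$.

Take a finite partition of unity $\theta_j\in C^\infty(M)$. Let $\theta_0$ have compact support in $M^\circ$, and let each other $\theta_j$ be supported in such a half-ball. We use type (I) for $j=0$ and type (II) otherwise. By finite speed of propagation, $\varphi_\lambda\theta_ju=\varphi(\tilde P/\lambda)\theta_ju$ for large $\lambda$. On $\tilde M$, the function $u_j=\theta_ju$ satisfies
\[
(\partial_t^2+\tilde P^2)u_j=G_j:=\theta_j(F_1+F_2+F_3)-[\Delta_g,\theta_j]u+(E_0-\kappa^2)u_j ,
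\]
and $|[\Delta_g,\theta_j]u|\lesssim x(|\nabla u|+|u|)$. With $\omega(t)=\chi(2t/\tilde T)$, two integrations by parts give
\begin{equation}\label{trunc}
u_j(t)=\int_0^{\tilde T}\omega(\tau)\frac{\sin\tau\tilde P}{\tilde P}G_j(t-\tau)\,d\tau-\int_0^{\tilde T}\Big(2\omega'(\tau)\cos\tau\tilde P+\omega''(\tau)\frac{\sin\tau\tilde P}{\tilde P}\Big)u_j(t-\tau)\,d\tau .
\end{equation}
We apply $\varphi(\tilde P/\lambda)$ to this identity.

Let $S(t)$ be $\varphi(\tilde P/\lambda)\cos t\tilde P$ or $\lambda\varphi(\tilde P/\lambda)\tilde P^{-1}\sin t\tilde P$. Both satisfy \eqref{m1}. We claim that also
\begin{equation}\label{Lp}
\|S(t)u_0\|_{L^q([0,\tilde T])L^r}\lesssim\lambda^s\|u_0\|_{L^p}.
\end{equation}
The kernel of $S(t)$ is $O(\lambda^n)$ and is supported where $d\le\tilde T+1$. Balls of this radius have volume $O(\lambda^C)$, so $\|S(t)\|_{L^r\to L^r}\lesssim\lambda^C$. Let $\|u_0\|_{L^p}=1$, and split $u_0$ at the height $\lambda^{-C_1}$. The large part has $L^2$ norm at most $\lambda^{C_1(p-2)/2}=O(1)$, and we apply \eqref{m1} to it. The small part has $L^r$ norm at most $\lambda^{-C_1(1-p/r)}$, which is negligible for a large constant $C_1$. This proves \eqref{Lp}.

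Now let $\mathcal Kw(t)=\int_0^{\tilde T}\eta(\tau)S(\tau)w(t-\tau)\,d\tau$ with $|\eta|\le1$. Decompose $w$ into time intervals of length $\tilde T$, and use the Minkowski and H\"older inequalities on each. The resulting pieces of $\mathcal Kw$ have bounded overlap in time, and $\tq'\le2\le q$. Hence
\begin{equation}\label{K}
\|\mathcal Kw\|_{L^qL^r}\lesssim\lambda^s\tilde T^{1/\tq}\|w\|_{L^{\tq'}L^2},\qquad\|\mathcal Kw\|_{L^qL^r}\lesssim\lambda^s\tilde T^{1/2}\|w\|_{L^2L^p}.
\end{equation}

Suppose first that $j\ne0$. We have $|\omega'|+|\omega''|\lesssim T^{-1}$ and $\lambda^{-1}\lesssim T^{-1}$. By the second bound in \eqref{K}, the last integral in \eqref{trunc} and the term $(E_0-\kappa^2)u_j$ contribute
\[
O\big(\lambda^sT^{-1/2}\|u\|_{L^2L^p}\big)=O\big(\lambda^s\|u\|_{L^2Z}\big).
\]
The first bound in \eqref{K} handles $F_3$. For $F_1$ we use \eqref{m2}. For $F_2$ and the commutator we use \eqref{m3}, with $\delta$ so small that $e^{\delta d_o}\lesssim x^{-1/2}$ on the support of $\theta_j$. In these three terms we remove the factor $\omega$ by its Fourier expansion, since $\|\hat\omega\|_{L^1}\lesssim1$, and we sum over time intervals as above.

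For $j=0$ we have $\tilde T\approx1$, and $x\approx1$ on the support of $\theta_0$. We use \eqref{m2} for $F_1$. All other terms are covered by the first bound in \eqref{K}, with exponent $\tq$ for $F_3$ and exponent $2$ for the rest. Summing over $j$ proves the lemma.

\subsection{Proof of Claim \ref{model}}
It suffices to prove the estimates for $m\in C_c^\infty((\frac12,2))$ and $|I|\le4\tilde T$. To see this, decompose $\varphi(\xi)$ or $\varphi(\xi)/\xi$ dyadically. The piece at frequency $\lambda_1\ge\lambda^{1/2}$ carries a factor $\min\{\lambda_1/\lambda,\lambda/\lambda_1\}^{4n}$, and $2\log\lambda\le4\log\lambda_1$. The remaining multiplier is $O(\lambda^{-4n})$ and is handled by \eqref{bern}.

\smallskip\noindent\textbf{Step 1: the kernel.}
We use the Hadamard parametrix; see \cite{Be}, \cite{So}, and \cite[Section 3]{HSTZ} for bounded geometry. For $|t|$ less than the injectivity radius, which is infinite in case (II), it reads
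\[
\cos(t\tilde P)(z,z')=\sum_{i\le i_0}w_i(z,z')\,W_i\big(t,d(z,z')\big)+R(t,z,z').
\]
Here $W_i$ is the radial Euclidean kernel of the multiplier $(-\partial/\partial|\xi|^2)^i\cos t|\xi|$, and all terms are supported where $d\le|t|$. We have $|w_i|\lesssim e^{Cd}$. Any prescribed number of $t$-derivatives of $R$ are $O(e^{C|t|})$ if $i_0$ is large. The coefficient $w_0$ is the inverse square root of the volume density in normal coordinates. In case (II), volume comparison gives $w_0\le(kd/\sinh kd)^{(n-1)/2}$.

For the plus sign, $U(t)=\pi^{-1}\int\lambda\hat m(\lambda(\tau-t))\cos(\tau\tilde P)\,d\tau$, and the minus sign is the same with $t$ reversed. Cut this integral off to a small fixed neighbourhood of $\tau=t$. The error has norm $O(\lambda^{-\infty})$ from $L^{p_1}$ to $L^{p_2}$ whenever $p_1\le2\le p_2$. By Euclidean stationary phase, the term with $W_i$ is bounded for every $l$ by
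\[
C_l|w_i|\lambda^{n-i}\la t\ra^i(1+\lambda|t|)^{-\frac{n-1}2}\big(1+\lambda\big|d-|t|\big|\big)^{-l}.
\]
The remainder contributes an arbitrarily large negative power of $\lambda$ times $e^{C|t|}$. For $|t|\le4\tilde T$ and small $c$, all factors $e^{C|t|}$ are at most $\lambda^{1/4}$. We conclude that, for some $c_1>0$,
\begin{equation}\label{disp}
\|U(t)\|_{L^1\to L^\infty}\lesssim\lambda^n(1+\lambda|t|)^{-\frac{n-1}2}e^{-c_1|t|}.
\end{equation}
In case (II), Schur's test on balls of radius $|t|+1$ also gives
\begin{equation}\label{huy}
U(t)=U_0(t)+U_1(t),\qquad U_0(t,z,z')=0\ \text{ if }\big|d-|t|\big|>1,\qquad\|U_1(t)\|_{L^2\to L^r}\lesssim\lambda^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 2: proof of \eqref{m1} and \eqref{m2}.}
Call $(q,r)$ \emph{sharp} if $q\ge2$, $r<\infty$ and $\frac2q=(n-1)(\frac12-\frac1r)$. For such pairs $s=s_e=s_w$. The function $m$ is a linear combination of squares. So \eqref{disp} and the theorem of Keel and Tao \cite[Theorem 1.2]{KT} give \eqref{m2} for sharp pairs, including $(\infty,2)$, with or without the restriction $\tau<t$.

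Divide $I$ into intervals $I_i$ of length at most one, and let $U_{ij}$ be the block of either operator from $I_j$ to $I_i$. We claim that, for some $c_2>0$,
\begin{equation}\label{block}
\|U_{ij}\|_{L^{\tq'}L^{\tr'}\to L^qL^r}\lesssim\lambda^{s+\ts}e^{-c_2|i-j|}.
\end{equation}
Suppose first that both pairs are sharp, with $r,\tr>2$. By duality we may assume $r\le\tr$, and we need only consider $|i-j|\ge2$. If $r=\tr$, then \eqref{block} follows by interpolating \eqref{disp} with the $L^2$ bound. Interpolating this case with the bound into $L^\infty L^2$, which has no decay, gives \eqref{block} for all $2<r\le\tr$.

For a general pair $(q,r)$ there is a sharp pair $(q_0,r_0)$ with $q\le q_0<\infty$, $2<r_0\le r$ and
\[
s(q,r)=s(q_0,r_0)+n\Big(\frac1{r_0}-\frac1r\Big).
\]
Indeed, take $r_0=r$ if $s=s_e$, and $q_0=q$ otherwise. Write $m=\varphi^2m_1$. Then H\"older's inequality on each $I_i$ and \eqref{bern2} give \eqref{block} in general. Since $\tq'\le q$, Young's inequality sums the blocks. This proves \eqref{m2}, and \eqref{m1} follows by $TT^*$.

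\smallskip\noindent\textbf{Step 3: proof of \eqref{m3}.}
We use Huygens' principle in the manner of Smith and Sogge \cite{SS}. By \eqref{huy} we may replace $U$ by $U_0$, which still satisfies \eqref{m1}. Let $F_{jl}$ be the restriction of $F$ to $\{j\le\tau<j+1,\ l\le d_o<l+1\}$, and let $u_{jl}$ be its retarded integral. By Minkowski's inequality, $\|u_{jl}\|_{L^q(I)L^r}\lesssim\lambda^s\|F_{jl}\|_{L^2L^2}$.

The function $u_{jl}$ is supported where $|d_o-(t-j)|\le l+3$. For fixed $l$, at most $2l+7$ of these functions are therefore nonzero at any point. Since $q,r\ge2$,
\[
\Big\|\sum_ju_{jl}\Big\|_{L^q(I)L^r}\lesssim\la l\ra^{1/2}\lambda^s\Big(\sum_j\|F_{jl}\|^2_{L^2L^2}\Big)^{1/2}\lesssim\la l\ra^{1/2}e^{-\delta l}\lambda^s\|e^{\delta d_o}F\|_{L^2L^2}.
\]
Summing over $l$ completes the proof.

\section{Strichartz estimates for the Klein-Gordon equation}\label{sum}
We sum the dyadic pieces with the following lemma.

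\begin{lemma}\label{LP}
Let $q,\tq\in[2,\infty]$ and $r,\tr\in(2,\infty)$. Let $\mathcal T$ commute with functions of $P$. Suppose that $\mathcal Tm(P/\lambda):L^{\tq'}L^{\tr'}\to L^qL^r$ is bounded uniformly in $\lambda$ and in $m$, when $m$ ranges over a bounded subset of $C_c^\infty((\frac12,2))$. Then $\mathcal T$ is bounded between the same spaces.
\end{lemma}

\begin{proof}
Let $\Theta_a=aP^2e^{-aP^2}$ for $a>0$. Stein's inequality for symmetric diffusion semigroups \cite[Chapter IV]{St} states that $(\int_0^\infty|\Theta_au|^2\,da/a)^{1/2}$ has $L^p$ norm $O(\|u\|_{L^p})$ for $1<p<\infty$. As $\tq',\tr'\le2$, Minkowski's inequality gives
\[
\int_0^\infty\|\Theta_aF\|^2_{L^{\tq'}L^{\tr'}}\frac{da}a\lesssim\|F\|^2_{L^{\tq'}L^{\tr'}},
\]
and likewise in $L^{q'}L^{r'}$. By hypothesis, $\|\mathcal T\Theta_a\|\lesssim\sum_\lambda\min\{a\lambda^2,(a\lambda^2)^{-1}\}\lesssim1$. Since $\int_0^\infty\Theta_a^3\,da/a$ is a nonzero multiple of the identity,
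\[
(\mathcal TF,G)=C\int_0^\infty(\mathcal T\Theta_a\Theta_aF,\Theta_aG)\frac{da}a .
\]
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Homogeneous Strichartz estimates}
Let $(q,r,\mu)$ be admissible with $q\in\cQ$. We claim that
\begin{equation}\label{hom}
\|e^{it\Omega}\Omega^{-\mu}u_0\|_{L^qL^r}\lesssim\|u_0\|_{L^2}.
\end{equation}
Proposition \ref{lowprop} covers any finite number of dyadic pieces. For large $\lambda$ and $r<\infty$, the piece at frequency $\lambda$ has norm $O(\lambda^{s(q,r)-\mu})$. This is Proposition \ref{highprop} if $q<\infty$, and \eqref{bern} if $q=\infty$. Lemma \ref{LP}, applied to convolution in time with $e^{it\Omega}\Omega^{-2\mu}$, gives the $TT^*$ form of \eqref{hom}.

If $r=\infty$, we use a large finite exponent $r_1$ and \eqref{bern2}. Since $s(q,r_1)+n/r_1\to s(q,\infty)<\mu$, the dyadic series then converges geometrically.

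\subsection{Inhomogeneous Strichartz estimates}
Extend $F$ by zero outside $I$, and put $G=\Omega^{\mu+\tilde\mu-1}F$. The Duhamel term is
\begin{equation}\label{duh}
\int_{-\infty}^t\sin((t-\tau)\Omega)\,\Omega^{-\mu-\tilde\mu}G(\tau)\,d\tau .
\end{equation}
The dual of \eqref{hom} for $(\tq,\tr,\tilde\mu)$ bounds its energy norms by $\|G\|_{L^{\tq'}L^{\tr'}}$. Composing this dual estimate with \eqref{hom} bounds the integral over all $\tau$ in $L^qL^r$. If $\tq'<q$, the Christ-Kiselev lemma \cite{CK} then gives the same bound for \eqref{duh}.

The remaining case is the double endpoint $q=\tq=2$. Here $2\in\cQ$, so there is no threshold state. By Propositions \ref{lowprop} and \ref{highprop}, the dyadic pieces of \eqref{duh} are uniformly bounded from $L^2L^{\tr'}$ to $L^2L^r$. If $r,\tr<\infty$, we sum them by Lemma \ref{LP}. Otherwise the series converges geometrically, as above. This completes the proof of Theorem \ref{main}.

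\subsection{Proof of Theorem \ref{converse}}\label{necessity}
If $H_0\ge0$ fails, there is an eigenfunction $u_0$ with eigenvalue $E<0$. The solution $\cos(t\sqrt{\kappa^2+E})\,u_0$ does not decay, which contradicts the hypothesis. So $H_0\ge0$. By translation in time, $\|e^{it\Omega}u_0\|_{L^qL^r}\lesssim\|u_0\|_{H^\mu}$ on the whole line.

Suppose that there is a threshold state $\psi$, and let $q_1=\max\{q,3\}$. If $u_0=1_{[0,\delta]}(H_0)u_0$ with $\delta\le1$, the time frequencies of $e^{it\Omega}u_0$ lie in an interval of length $O(\delta)$. Bernstein's inequality in time gives $\|u_0\|_{L^2(K)}\lesssim\delta^{1/q_1}\|u_0\|_{L^2}$. Decomposing a general $u_0\in H^1$ dyadically in $H_0$, we deduce
\[
\|u_0\|_{L^2(K)}\lesssim\delta^{1/q_1}\|u_0\|_{L^2}+\delta^{1/q_1-1/2}\fq(u_0)^{1/2}.
\]
Take $u_0=\chi_R\psi$ and $\delta=R^{-2}$. By \eqref{ims} and Claim \ref{ground}, $\|u_0\|_{L^2}^2+R^2\fq(u_0)\lesssim N(R)$. Hence $N(R)\gtrsim R^{4/q_1}$. This forces $q_1\ge4$, so $q=q_1\in\cQ$.

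The bound on $\mu$ comes from two classical local examples. First let $u_0=\beta(P/\lambda)^2\delta_{z_0}$. Then $\|u_0\|_{H^\mu}\lesssim\lambda^{\mu+n/2}$. By the local Weyl law and \eqref{bern}, $|e^{it\Omega}u_0|\gtrsim\lambda^n$ where $|t|+d(z,z_0)\le c/\lambda$. This gives $\mu\ge s_w$.

Next take Gaussian beams $e^{i\omega\Theta}a_\omega$ along a short geodesic $z(t)$; see \cite{Ra}. They solve the equation up to any power of $\omega^{-1}$. Their phase vanishes on the geodesic, $d_z\Theta$ is real and nonzero there, and $\Im\Theta\approx d(z,z(t))^2$. Average them against $\beta(\omega/\lambda)\,d\omega/\lambda$. The result is $O((1+\lambda|\Theta|)^{-l})$ for all $l$, and its data have norm $O(\lambda^{\mu-(n+1)/4})$. At each time it has size $\approx1$ on the set $\{|\Theta|\le c/\lambda\}$, whose volume is $\approx\lambda^{-(n+1)/2}$. Correcting it to an exact solution by the energy inequality, we obtain $\mu\ge s_e$.

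\section{Some applications}\label{appl}
\subsection{Proof of Theorem \ref{nonlinear}}
We follow the iteration in \cite[Section 6.1]{DW}. The condition $p\le1+\frac4{n-1}$ says exactly that $(p+1,p+1,\frac12)$ is admissible. Use this triple twice in Theorem \ref{main}; the forcing term is then measured in $L^{(p+1)/p}_{t,z}$. Since
\[
\|F_p(u_1)-F_p(u_2)\|_{L^{(p+1)/p}}\lesssim\big(\|u_1\|_{L^{p+1}}+\|u_2\|_{L^{p+1}}\big)^{p-1}\|u_1-u_2\|_{L^{p+1}},
\]
the Duhamel map is a contraction on a small ball of $L^{p+1}_{t,z}$. The same bound on short time intervals gives uniqueness.

Pull $(\phi,\partial_t\phi)$ back by the linear flow. By the energy part of Theorem \ref{main}, its increment between times $t_1$ and $t_2$ is $O(\|\phi\|^p_{L^{p+1}([t_1,t_2]\times M^\circ)})$ in $H^{1/2}\times H^{-1/2}$. It therefore converges, which is scattering.

\subsection{Examples}\label{examples}
Consider the Hardy-type condition
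\begin{equation}\label{sub}
\|u\|_{L^2(K')}^2\le C_{K'}\,\fq(u)\qquad\text{for all compact }K'\subset M^\circ\text{ and all }u\in C_c^\infty(M^\circ).
\end{equation}
It says that $H_0\ge0$ and that $1_{K'}(H_0+\delta)^{-1}1_{K'}$ stays bounded as $\delta\downarrow0$. It thus holds under the hypotheses of \cite{DW}. It excludes threshold states, since $\fq(\chi_R\psi)\to0$ by \eqref{ims}. Conversely, on a non-trapping manifold with $H_0\ge0$ and no threshold state, \eqref{sub} follows from Lemma \ref{lowres}(i).

Let $\varrho$ be the hyperbolic radius on the unit ball $B$. Choose $f_1$ with $f_1'>0$, equal to $\sinh\varrho$ for small and for large $\varrho$, and lying between $1$ and $2$ on a very long interval. For $0\le\tau\le1$ and $\omega$ small in $C^2(\overline B)$, with $\omega$ smooth, put
\[
g_\tau=e^{2\omega}\big(d\varrho^2+f_\tau(\varrho)^2g_{\mathbb S^{n-1}}\big),\qquad f_\tau=(1-\tau)\sinh\varrho+\tau f_1 .
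\]
These metrics are conformally compact, with $\alpha=e^{-\omega}|_{\partial B}$. They are non-trapping, because $\varrho^2$ is uniformly convex.

For $\tau=0$, the conformal factor lowers the hyperbolic form by at most $C\|\omega\|_{C^2}\int x|u|^2$. The Poincar\'e-Hardy inequality on hyperbolic space then gives \eqref{sub}. For $\tau=1$, a test function on the long interval shows that $\fq$ takes negative values.

Both properties are open in $\tau$. For \eqref{sub}, note that it implies $\|u\|^2_{H^1(K')}\lesssim\fq(u)$ by localization, and that $g_\tau$ varies only on a compact set. So some $\tau$ has neither property, and for this $\tau$ we have $H_0\ge0$ and a threshold state. Hence every $\alpha$ close to $1$ in $C^2(\mathbb S^{n-1})$ occurs both with and without a threshold state.

\section{Appendix}
\subsection{Proof of Proposition \ref{LE}}\label{app1}
Let $F=(H_0-\zeta)u$, and set
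\[
\cA=\|\rho^{-2}\nabla u\|_{L^2}^2+\lambda^2\|\rho^{-2}u\|^2_{L^2}+\int\ell(v),\qquad\cN^2=\cA+T^{-1}\int\big(\|Wv'\|^2+\lambda^2\|Wv\|^2\big).
\]
Put $B=\|F\|_{X^*}\cN+\|F\|_{X^*}^2$. It suffices to prove that $\cN^2\lesssim B+\|u\|^2_{L^2(K)}$.

The weights in $X$ are functions of $\rho$ and $\Delta_Y$. So for any bounded function $k$ of $\rho$ and $\Delta_Y$,
\[
\int\big(|\la f,kv'\ra|+\lambda|\la f,kv\ra|\big)+\lambda|(F,u)_{L^2}|+\|F\|_{L^2}^2\lesssim B .
\]
The imaginary and real parts of $(F,u)_{L^2}$ give $|\epsilon|\int\fe(v)\lesssim\lambda^2|(F,u)_{L^2}|$. Therefore $|\epsilon|\int\|v\|(\|v'\|+\|v\|)\lesssim B$. All terms below that contain $f$ or $\epsilon$ are thus $O(B)$.

Let $G=\cL+V-Eb$. Let $\Phi$ be a bounded real function of $\rho$ and $\Delta_Y$ with $\Phi'=w^2$, and assume that $\Phi$ or $v$ vanishes near $\rho_0$. Pair \eqref{ode} with $2\Phi v'+\Phi'v$, take the real part, and integrate by parts. The term $-v''$ gives
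\[
\int\Big(2\|wv'\|^2-\frac12\la\Phi'''v,v\ra\Big)=\int\Big(2\|(wv)'\|^2+\la(ww''-w'^2)v,v\ra\Big).
\]
Since $2\|(wv)'\|^2\ge\frac18\|wv'\|^2-\frac14\|w'v\|^2$, we obtain
\begin{multline}\label{mor}
\int\Big(\frac18\|wv'\|^2+\Big\la\Big(ww''-\frac54w'^2\Big)v,v\Big\ra-\Re\la G'v,\Phi v\ra+\Re\la[\Phi,G]v,v'\ra\Big)\\
\le\Re\int\la f+i\epsilon bv,2\Phi v'+\Phi'v\ra .
\end{multline}

\smallskip\noindent\textbf{Step 1: a scalar multiplier.}
Let $\theta(\rho)$ be smooth and nondecreasing, equal to $0$ for $\rho\le R$ and to $1$ for $\rho\ge R+1$. Put $K=\{\rho\le R+4\}$. Take $w=\theta/\rho$ and $\Phi=\int_R^\rho w^2\le\theta^2$. The commutator in \eqref{mor} vanishes, and $ww''-\frac54w'^2=\frac34\rho^{-4}$ for $\rho\ge R+1$. Hence
\[
\mathcal S:=\int\big(w^2\|v'\|^2+\theta^2\rho^{-4}\|v\|^2+\Phi\ell(v)\big)\le C\lambda^2\int\Phi e^{-\rho}\|v\|^2+C_R\big(B+\|u\|^2_{L^2(K)}\big).
\]
Next pair \eqref{ode} with $\Phi\rho^{-4}v$. Since $\lambda^2\lesssim Eb-V+C$, this gives
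\[
\lambda^2\int\Phi\rho^{-4}\|v\|^2\le C\mathcal S+C_R\big(B+\|u\|^2_{L^2(K)}\big).
\]
In both inequalities $C$ is independent of $R$ and $\lambda$. Fix $R$ so large that $C^2e^{-\rho}\le\frac12\rho^{-4}$ for $\rho\ge R$. Then the part of $\cA$ in $\{\rho\ge R+1\}$ is $O(B+\|u\|^2_{L^2(K)})$.

For the interior we use the estimate
\[
\lambda\|u\|_{L^2(\rho\le R+2)}\lesssim\lambda\|u\|_{L^2(R+2\le\rho\le R+3)}+\|F\|_{L^2(K)}+\|u\|_{L^2(K)}.
\]
It is trivial for bounded $\lambda$. For large $\lambda$ it is the semiclassical elliptic and propagation estimate \cite[Theorems E.33 and E.47]{DZ}, with $i\epsilon u$ treated as a forcing term. That estimate applies because every geodesic starting in $\{\rho\le R+2\}$ reaches the annulus before it leaves $K$. This is the only use of the non-trapping assumption. The interior gradient is controlled by elliptic regularity. Altogether,
\begin{equation}\label{step1}
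\cA\lesssim B+\|u\|^2_{L^2(K)}.
\end{equation}

\smallskip\noindent\textbf{Step 2: an operator-valued multiplier.}
We apply \eqref{mor} to $v_1=\theta v$. The additional forcing term $-2\theta'v'-\theta''v$ contributes $O(\cA)$. Take
\[
w=T^{-1/2}\la\sigma\ra^{-2},\qquad\Phi=-\int_\sigma^\infty\la\tau\ra^{-4}d\tau,\qquad\text{so that}\quad ww''-\frac54w'^2=T^{-3}\frac{\sigma^2-2}{\la\sigma\ra^8}.
\]
Write either of the operators $\Phi$ and $W$ as $k(\sqrt{\Delta_Y})$. The function $k(\xi)$ is even and bounded. With $\Lambda=(\lambda^4+\xi^2)^{1/2}$, it satisfies $|\partial_\xi^jk|\lesssim\la\sigma\ra^{-4}\Lambda^{-j}$ for $j\ge1$. Since $\la\sigma\ra^{-1}\lesssim\rho^{-1}\log\Lambda$ and $(\log\Lambda)^4\Lambda^{-1}\lesssim\lambda^{-1}$, we get
\[
|\partial_\xi^jk|\lesssim\min\big\{\la\xi\ra^{-j},\ \lambda^{-1}\rho^{-4}\la\xi\ra^{1-j}\big\},\qquad j\ge1 .
\]
Thus $k$ is a symbol of order $0$, and $\lambda\rho^4(k-k(0))$ is a symbol of order $1$, uniformly in $\lambda$ and $\rho$. A bounded family of even symbols of $\sqrt{\Delta_Y}$ is a bounded family of pseudodifferential operators of the same order \cite[Chapter XII]{Ta}. Commutators with differential operators gain one order. Consequently, for $k=\Phi$ and $k=W$,
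\begin{equation}\label{comm}
\|[k,\cL]v\|\lesssim e^{-\rho}\ell(v)^{1/2},\qquad\|[k,V-Eb]v\|\lesssim\lambda\rho^{-4}\|v\| .
\end{equation}
Since $\Phi$ is bounded on $H^1(Y)$, we also have $|\la G'v,\Phi v\ra|\lesssim\ell(v)+\lambda^2e^{-\rho}\|v\|^2$. The last two terms on the left of \eqref{mor} are therefore $O(\cA)$, and
\begin{equation}\label{step2}
T^{-1}\int\|Wv_1'\|^2+T^{-3}\int\|Wv_1\|^2\lesssim\cA+B+T^{-3}\int\|1_{|\sigma|\le2}\,v_1\|^2 .
\end{equation}

If $\lambda$ is bounded, then $e^{-\rho}\Lambda\gtrsim1$ on $\{|\sigma|\le2\}$. The last term in \eqref{step2} is then $O(\int\ell(v_1))=O(\cA)$.

If $\lambda$ is large, pair the equation for $v_1$ with $W^2v_1$. We have $Eb-V\gtrsim\lambda^2$ and $|\la\cL v_1,W^2v_1\ra|\lesssim\ell(v_1)$. With \eqref{comm}, this gives
\[
\lambda^2\int\|Wv_1\|^2\lesssim\int\|Wv_1'\|^2+\cA+B .
\]
So the last term in \eqref{step2} can be absorbed. In both cases $\cN^2\lesssim\cA+B$, and \eqref{step1} completes the proof.

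\subsection{Proof of Claim \ref{rellich}}\label{app2}
This is a version of Mazzeo's unique continuation at infinity \cite{Ma2} which assumes only square integrability. We reduce it to Kato's monotonicity argument \cite{Ka}. We may assume that $u$ is real.

Choose $\omega\in C^\infty(Y)$ with $\omega(y_0)>0$, such that $\{\omega\ge0\}$ is a small neighbourhood of $y_0$. On $\{\omega>0\}$ put $\tau=\rho+\log\omega$. For large $\tau_0$, the region $\{\tau\ge\tau_0\}$ is closed in $M^\circ$. On it $u\in L^2$, and $V_0-Eb_0\le-3c$ for some $c>0$. By uniform elliptic estimates, all covariant derivatives of $u$ are square integrable there, after increasing $\tau_0$.

Let $\mathcal C$ be the space of functions that are smooth in $(e^{-\tau},y)$ up to $e^{-\tau}=0$ and across $\omega=0$. We write $\equiv$ for equality modulo $e^{-\tau}\mathcal C$, with tensors expressed in the frame $x\partial_x$, $x\partial_y$. We have $x=e^{-\tau}\omega$, and the vector fields of the frame map $\mathcal C$ into $e^{-\tau}\mathcal C$. Also $d\tau\equiv d\rho$. It follows that the metric $g_1=|d\tau|_g^2\,g$ satisfies
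\[
g_1\equiv d\rho^2+e^{2\rho}h,\qquad|d\tau|_{g_1}=1,\qquad\nabla^2_{g_1}\tau\equiv g_1-d\tau^2,\qquad\Delta_{g_1}\tau\equiv n-1 .
\]
The function $u_1=|d\tau|_g^{1-n/2}u$ solves $-\Delta_{g_1}u_1+V_1u_1=0$, with $V_1\equiv-(E+E_0)b_0$.

The level sets $\Sigma_\tau$ are complete, and the gradient flow of $\tau$ identifies them with each other. Let $w$ be $u_1$ times the square root of the Jacobian of this flow. Then $w$ takes values in a fixed $L^2$ space and solves $w''=G(\tau)w$, where
\[
\la Gw,w\ra=\int_{\Sigma_\tau}\big(|\nabla_\Sigma u_1|^2+V_2u_1^2\big),\qquad V_2=V_1+\frac14(\Delta_{g_1}\tau)^2+\frac12\partial_\tau\Delta_{g_1}\tau\equiv V_0-Eb_0 .
\]
Differentiating this form with $w$ fixed gives
\[
\la G'w,w\ra=\int_{\Sigma_\tau}\big(-2\nabla^2\tau(\nabla_\Sigma u_1,\nabla_\Sigma u_1)-u_1\nabla_\Sigma\Delta_{g_1}\tau\cdot\nabla_\Sigma u_1+V_2'u_1^2\big)\le\int_{\Sigma_\tau}\big(-|\nabla_\Sigma u_1|^2+Ce^{-\tau}u_1^2\big).
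\]
Hence $-jG-\tau G'\ge c$ for $j=1,2$ and $\tau\ge\tau_1$, where we take $\tau_1\ge2/c$.

Let $\cF=\|w'\|^2-\la Gw,w\ra$. Then $(\tau\cF)'=\|w'\|^2-\la(G+\tau G')w,w\ra\ge0$. Since $\cF$ is integrable, $\cF\le0$ for $\tau\ge\tau_1$. For $l>0$ put $w_l=\tau^lw$ and
\[
\cF_l=\|w_l'\|^2+\Big\la\Big(\frac{l(l+1)}{\tau^2}-\frac1\tau-G\Big)w_l,w_l\Big\ra
=\tau^{2l}\Big[\cF+\frac l\tau\big(\|w\|^2\big)'+\Big(\frac{l(2l+1)}{\tau^2}-\frac1\tau\Big)\|w\|^2\Big].
\]
The equation for $w$ gives
\[
(\tau^2\cF_l)'=\tau\Big[(4l+2)\|w_l'\|^2-2\la w_l,w_l'\ra+\big\la(-\tau^{-1}-2G-\tau G')w_l,w_l\big\ra\Big],
\]
which is nonnegative for $\tau\ge\tau_1$ if $l$ is large.

Suppose that $w(\tau_2)\ne0$ for some $\tau_2\ge\tau_1$. Fix $l$ so large that also $\cF_l(\tau_2)>0$. Then $\cF_l>0$ for all $\tau\ge\tau_2$. Since $\cF\le0$, this forces $(\|w\|^2)'>0$ for all large $\tau$, which is impossible because $w\in L^2$. So $u$ vanishes on an open set, and $u=0$ by interior unique continuation.

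\end{document}
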